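\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dolbeault cohomology of nilmanifolds: a short proof]{A short proof that invariant forms compute\\ the Dolbeault cohomology of complex nilmanifolds}
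\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 22E25. Secondary: 17B56, 32C35, 58A14}

\begin{abstract}
We give a short proof of the theorem of Hasegawa--Sillari--Tomassini that the Dolbeault cohomology of a compact nilmanifold with an arbitrary left-invariant complex structure is computed by left-invariant forms. Using Cartan's formula and an induction on the lower central series, we show directly that the $\dbar$-harmonic forms of an invariant Hermitian metric are invariant. The only theorem quoted in the proof is the Hodge theorem. The argument also applies to invariant elliptic structures and to nilpotent coefficient modules.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{complex nilmanifold} is a compact quotient $M=\Gamma\backslash G$ of a connected, simply connected nilpotent Lie group $G$ by a lattice $\Gamma$, with the complex structure induced by a left-invariant complex structure $J$ on $G$. The left-invariant forms on $G$ descend to $M$, where they form a finite-dimensional double complex that depends only on $J$ and on the Lie algebra $\g$ of $G$. Nomizu showed that they compute the de Rham cohomology of $M$ \cite{Nom54}. The work of Cordero--Fern\'andez--Gray--Ugarte \cite{CFGU00} and Console--Fino \cite{CF01} led to the conjecture that they compute its Dolbeault cohomology as well.

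For a long time this was known only under additional hypotheses, for instance when $G$ is a complex Lie group \cite{Sak76}, when $J$ is rational \cite{CF01} or nilpotent \cite{CFGU00,RTW20}, or when $\dim_\C M\le3$ \cite{FRR19}. The usual method, surveyed in \cite{Rol11}, is an induction along holomorphic fibrations. It requires ideals of $\g$ that are both rational and $J$-invariant, and these are not always available. The general case was recently settled by Hasegawa, Sillari and Tomassini.

\begin{theorem}[{\cite[Theorem~1.1]{HST26}}]\label{thm:main}
Let $(M=\Gamma\backslash G,J)$ be a complex nilmanifold. For all $p$ and $q$, the map
\[
\iota\colon H^{p,q}_{\dbar}(\g,J)\longrightarrow H^{p,q}_{\dbar}(M),
\]
obtained by regarding left-invariant forms as forms on $M$, is an isomorphism.
\end{theorem}

Their proof, the only earlier one that we know of, takes place on the universal cover, which is identified with $\C^n$ by the polynomial biholomorphism of \cite{HRSTW26}. H\"ormander's $L^2$-estimates and a Cartan--Leray double complex are used to represent Dolbeault classes by cocycles of $\Gamma$ with polynomial values. The resulting group cohomology is then computed by means of the comparison theorems of van Est and Hochschild and of algebraic induction.

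In this paper we prove Theorem~\ref{thm:main} with none of these tools. We fix an invariant Hermitian metric on $M$ and show that every $\dbar$-harmonic form is invariant (Theorem~\ref{thm:harmonic}). Apart from the Hodge theorem, the proof uses only calculus and linear algebra.

The idea is to let $\g$ act on forms by differentiating their coefficients in an invariant coframe. Suppose that one term of the lower central series of $\g$ annihilates all harmonic forms, and let $X$ lie in the preceding term. Then $X$ is a skew-Hermitian operator on the finite-dimensional space of harmonic forms, so we need only exclude a nonzero harmonic form $\alpha$ with $X\alpha=i\lambda\alpha$ and $\lambda\in\R\setminus\{0\}$. On this eigenspace of $X$, Cartan's formula for the contraction $c_W$ with the $(0,1)$-vector $W=JX-iX$ becomes
\[
\dbar c_W+c_W\dbar=\lambda+JX+N,
\]
where $N$ is a constant nilpotent matrix. By the form of the left-hand side, the flow of this operator preserves the Dolbeault class of $\alpha$. By the form of the right-hand side, it multiplies $L^2$-norms by at most $e^{\lambda t}$ times a polynomial in $|t|$. The class of $\alpha$ thus has representatives of arbitrarily small norm, and $\alpha=0$. Nothing is required of the position of $JX$ in the lower central series. This is why no compatibility of $J$ with that series, or with the lattice, is needed.

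Several ingredients have precedents. Induction along a central series goes back to \cite{Nom54}, and harmonic theory was applied to the conjecture in \cite{CF01,RTW20}. The principle that a nonzero weight forces the cohomology of a nilpotent Lie algebra to vanish is due to Dixmier \cite{Dix55}, and Ornea--Verbitsky proved a Dolbeault version for one-dimensional coefficients \cite{OV19}. Proposition~\ref{prop:eigen} below is an analytic form of this principle. The closest geometric result is due to Klemyatin \cite{Kle19}, see also \cite[Section~31.3]{OV22}. He used eigenforms of $X$ and $JX$ and Cartan-type formulas to show that a connected complex Lie group acting by holomorphic isometries on a compact Hermitian manifold fixes all $\dbar$-harmonic forms. In our setting the flows of $X$ and $JX$ need be neither holomorphic nor isometric. The action on coefficients and the nilpotency of $N$ take the place of those hypotheses.

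As explained in \cite{HST26}, Theorem~\ref{thm:main} combines with results of Angella \cite{Ang13} and Rollenske \cite{Rol09} to show that invariant forms compute Bott--Chern and Aeppli cohomology, and that small deformations of $J$ are invariant. We do not repeat these deductions. In Section~\ref{sec:consequences} we record instead what else our argument gives: $\g^{0,1}$ may be replaced by any subalgebra $\fb\subseteq\g_\C$ with $\fb+\bar\fb=\g_\C$, and coefficients may be taken in any finite-dimensional nilpotent $\fb$-module (Theorem~\ref{thm:elliptic}).

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Invariant forms}\label{sec:forms}
Let $(M=\Gamma\backslash G,J)$ be a complex nilmanifold. Elements of $\g_\C=\g\otimes_\R\C$ are viewed as left-invariant vector fields on $G$, and hence as vector fields on $M$. The eigenspaces $\g^{1,0}$ and $\g^{0,1}$ of $J$, for the eigenvalues $i$ and $-i$, are subalgebras of $\g_\C$ because $J$ is integrable. Let $Z_1,\dots,Z_n$ be a basis of $\g^{1,0}$, with dual $(1,0)$-forms $\zeta^1,\dots,\zeta^n$.

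We write $\Lambda=\bigoplus_{p,q}\Lambda^{p,q}\g_\C^*$ for the algebra of invariant forms, and $\dbar_0\in\End(\Lambda)$ for the restriction of $\dbar$ to it. The cohomology of $(\Lambda,\dbar_0)$ is $H^{\bullet,\bullet}_{\dbar}(\g,J)$. Since the $\zeta^a$ and $\bar\zeta^a$ form a global coframe, the space of all smooth complex forms on $M$ is
\[
A=C^\infty(M)\otimes\Lambda .
\]

\subsection{Elementary operators}\label{sec:operators}
For $T\in\End(\Lambda)$, $Y\in\g_\C$ and $g\in G$, we define operators on $A$ by
\[
T(f\otimes\omega)=f\otimes T\omega,\qquad
Y(f\otimes\omega)=Yf\otimes\omega,\qquad
R_g(f\otimes\omega)=R_gf\otimes\omega,
\]
where $(R_gf)(x)=f(xg)$. We call the operators of these three kinds \emph{elementary}. Note that $Y$ and $R_g$ act on the coefficients only: they are not the Lie derivative and the pullback. In particular they preserve bidegrees and commute with every $T$. The commutator of the operators $X,Y\in\g_\C$ is the operator $[X,Y]$. The flow of a real vector $Y\in\g$ is $x\mapsto x\exp(tY)$, and therefore
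\begin{equation}\label{eq:flow}
\frac{d}{dt}R_{\exp tY}=YR_{\exp tY}=R_{\exp tY}Y,
\qquad
YR_g=R_g\circ\big(\Ad(g^{-1})Y\big).
\end{equation}
If $\varepsilon_a\in\End(\Lambda)$ denotes left multiplication by $\bar\zeta^a$, the Leibniz rule gives
\begin{equation}\label{eq:dbar}
\dbar=\sum_{a=1}^n\varepsilon_a\bar Z_a+\dbar_0 .
\end{equation}

\subsection{Harmonic forms}\label{sec:hodge}
Fix an invariant Hermitian metric on $M$ of total volume $1$. It induces a Hermitian product on $\Lambda$ and an $L^2$-product $\langle\cdot,\cdot\rangle$ on $A$, with norm $\|\cdot\|$. Nilpotency gives $\det\Ad(g)=1$, so right translations preserve the volume form. Hence every $R_g$ is unitary and, by \eqref{eq:flow}, every real $Y\in\g$ is skew-symmetric on $A$. The formal adjoint of \eqref{eq:dbar} is thus
\begin{equation}\label{eq:dbarstar}
\dbar^*=-\sum_{a=1}^n\varepsilon_a^*Z_a+\dbar_0^*,
\end{equation}
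where $\varepsilon_a^*$ and $\dbar_0^*$ are the adjoints in $\End(\Lambda)$. Let $\Harm=\ker\dbar\cap\ker\dbar^*\subseteq A$ be the space of harmonic forms. The following classical result applies to the Dolbeault complex, for each $p$ \cite[Chapter~IV, Section~5]{Wel08}.

\begin{theorem*}[Hodge]
Let $\delta$ be the differential of an elliptic complex of first-order operators between Hermitian vector bundles over a compact Riemannian manifold. Then $\ker\delta\cap\ker\delta^*$ is finite-dimensional, and in each degree it maps isomorphically onto the cohomology of the complex.
\end{theorem*}

\section{Invariance of harmonic forms}\label{sec:harmonic}

The goal of this section is the following statement.

\begin{theorem}\label{thm:harmonic}
Every harmonic form is invariant, that is, $\Harm\subseteq\Lambda$.
\end{theorem}

We prepare for the proof with two algebraic lemmas. The main step is Proposition~\ref{prop:eigen}.

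\subsection{Cartan's formula}
For $W\in\g^{0,1}$, let $c_W\in\End(\Lambda)$ be the contraction with $W$.

\begin{lemma}\label{lemma:cartan}
For every $W\in\g^{0,1}$ there is a nilpotent $N\in\End(\Lambda)$ such that
\[
\dbar c_W+c_W\dbar=W+N\qquad\text{on }A.
\]
\end{lemma}

\begin{proof}
We have $\varepsilon_ac_W+c_W\varepsilon_a=\bar\zeta^a(W)$ and $\sum_a\bar\zeta^a(W)\bar Z_a=W$. By \eqref{eq:dbar}, the formula holds with $N=\dbar_0c_W+c_W\dbar_0$.

As the anticommutator of two odd derivations, $N$ is a derivation of $\Lambda$, and it preserves bidegrees. If $\omega\in\g_\C^*$ and $V\in\g_\C$ are both of type $(0,1)$ or both of type $(1,0)$, then
\[
(N\omega)(V)=\dbar\omega(W,V)=d\omega(W,V)=-\omega([W,V]).
\]
So on $\Lambda^{0,1}\g_\C^*$ and $\Lambda^{1,0}\g_\C^*$ the operator $-N$ is the transpose of the map induced by $\ad W$ on $\g^{0,1}$ and on $\g_\C/\g^{0,1}$, respectively. Since $\ad W$ is nilpotent, $N$ is nilpotent on $1$-forms, and by the Leibniz rule it is nilpotent on $\Lambda$.
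\end{proof}

\subsection{The central filtration}
Let $\g_1=\g$ and $\g_{k+1}=[\g,\g_k]$ be the lower central series, and choose $s$ with $\g_{s+1}=0$. Put
\[
A_k\coloneqq\{\beta\in A: X\beta=0\text{ for all }X\in\g_k\}.
\]
A function on $M$ annihilated by $\g$ is constant, so that
\[
\Lambda=A_1\subseteq A_2\subseteq\dots\subseteq A_{s+1}=A.
\]

\begin{lemma}\label{lemma:central}
Let $P$ be an elementary operator, or one of $\dbar$ and $\dbar^*$. Then $P$ preserves $A_{k+1}$, and it commutes on $A_{k+1}$ with every $X\in\g_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:dbar} and \eqref{eq:dbarstar} we may assume that $P$ is elementary. Let $\beta\in A_{k+1}$ and $X\in\g_k$. According as $P$ is $T$, $Y$ or $R_g$, the form $XP\beta-PX\beta$ equals
\[
0,\qquad [X,Y]\beta\qquad\text{or}\qquad R_g\big(\Ad(g^{-1})X-X\big)\beta .
\]
It vanishes in all cases, because $[X,Y]$ and $\Ad(g^{-1})X-X$ lie in $\g_{k+1}\otimes\C$. For $X\in\g_{k+1}\subseteq\g_k$ this gives $XP\beta=PX\beta=0$, so $P\beta\in A_{k+1}$.
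\end{proof}

\subsection{Vanishing of eigenforms}
We now combine the two lemmas.

\begin{proposition}\label{prop:eigen}
Let $X\in\g_k$ and $\lambda\in\R\setminus\{0\}$. If $\alpha\in\Harm\cap A_{k+1}$ satisfies $X\alpha=i\lambda\alpha$, then $\alpha=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:central}, the space
\[
E\coloneqq\{\beta\in A_{k+1}:X\beta=i\lambda\beta\}
\]
is preserved by $\dbar$ and by all elementary operators. Set $Y\coloneqq JX\in\g$, so that $W\coloneqq Y-iX$ lies in $\g^{0,1}$. The operator $L\coloneqq\dbar c_W+c_W\dbar$ commutes with $\dbar$, since $\dbar^2=0$. By Lemma~\ref{lemma:cartan},
\[
L=\lambda+Y+N\qquad\text{on }E,
\]
with $N\in\End(\Lambda)$ nilpotent. Define
\[
U_t\coloneqq e^{\lambda t}\,R_{\exp tY}\,e^{tN},\qquad t\in\R .
\]
These operators are invertible and preserve $E$, and \eqref{eq:flow} gives
\begin{equation}\label{eq:generator}
\frac{d}{dt}U_t=LU_t=U_tL\qquad\text{on }E.
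\end{equation}
The forms $\alpha_t\coloneqq U_t\alpha\in E$ depend smoothly on $(t,x)\in\R\times M$, which justifies the differentiations below.

We first check that each $\alpha_t$ is $\dbar$-closed. Since $\dbar\alpha_t\in E$, equation \eqref{eq:generator} gives
\[
\frac{d}{dt}\big(U_{-t}\,\dbar\alpha_t\big)=U_{-t}\big(\dbar L-L\dbar\big)\alpha_t=0 .
\]
Hence $U_{-t}\,\dbar\alpha_t=\dbar\alpha=0$, and $\dbar\alpha_t=0$. It follows that $L\alpha_t=\dbar c_W\alpha_t$, and so
\[
\frac{d}{dt}\langle\alpha_t,\alpha\rangle=\langle\dbar c_W\alpha_t,\alpha\rangle=\langle c_W\alpha_t,\dbar^*\alpha\rangle=0 .
\]
As $R_{\exp tY}$ is unitary, we conclude that
\begin{equation}\label{eq:decay}
\|\alpha\|^2=\langle\alpha_t,\alpha\rangle\le e^{\lambda t}\,|e^{tN}|\,\|\alpha\|^2\qquad\text{for all }t\in\R,
\end{equation}
where $|\cdot|$ is the operator norm on $\End(\Lambda)$. The matrix $e^{tN}$ is a polynomial in $t$, because $N$ is nilpotent. Letting $\lambda t\to-\infty$ in \eqref{eq:decay}, we obtain $\alpha=0$.
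\end{proof}

\subsection{Proof of Theorem~\ref{thm:harmonic}}
We have $\Harm\subseteq A=A_{s+1}$. Assume that $\Harm\subseteq A_{k+1}$ for some $k\ge1$, and let $X\in\g_k$. By Lemma~\ref{lemma:central}, $X$ commutes with $\dbar$ and $\dbar^*$ on $A_{k+1}$, so it preserves $\Harm$. Since $X$ is skew-symmetric and $\Harm$ is finite-dimensional, $X|_\Harm$ is diagonalizable with eigenvalues in $i\R$. By Proposition~\ref{prop:eigen} they all vanish, so $X|_\Harm=0$. This shows that $\Harm\subseteq A_k$. By descending induction, $\Harm\subseteq A_1=\Lambda$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Only injectivity remains to be discussed. It is due to Console--Fino \cite{CF01}, and we include the standard averaging argument for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the Hodge theorem, every class in $H^{p,q}_{\dbar}(M)$ contains a harmonic form, and this form is invariant by Theorem~\ref{thm:harmonic}. Hence $\iota$ is surjective.

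Define $\mu\colon A\to\Lambda$ by $\mu(f\otimes\omega)=\big(\int_Mf\big)\,\omega$. This map preserves bidegrees and is the identity on $\Lambda$. Since $\int_MYf=0$ for all $Y\in\g_\C$, formula \eqref{eq:dbar} gives $\mu\dbar=\dbar_0\mu$. So $\mu$ induces a left inverse of $\iota$, and $\iota$ is injective.
\end{proof}

\begin{remark}\label{rem:solvable}
Inequality \eqref{eq:decay} also shows how the statement fails for solvable groups. Consider the group $\C\ltimes\C^2$ of \cite[Section~5.1]{Kas13}, in which $z=x+iy$ sends $(w_1,w_2)$ to $(e^xw_1,e^{-x}w_2)$, and a lattice on which $y\in2\pi\Z$. The form $\zeta=e^{-x}dw_1$ is invariant, and $\alpha=e^{-iy}\zeta=e^{-z}dw_1$ is a holomorphic form on the quotient that is not invariant. For $X=\partial_y$ we have $\lambda=-1$, $W=-2\partial_{\bar z}$ and $N\zeta=\zeta$. The growth of $e^{tN}$ on $\zeta$ exactly cancels the decay of $e^{\lambda t}$.
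\end{remark}

\section{Consequences and applications}\label{sec:consequences}

This section is not needed for Theorem~\ref{thm:main}. It extends the argument to other complexes on a compact nilmanifold $M=\Gamma\backslash G$, which need no longer carry a complex structure. For a complex subalgebra $\fb\subseteq\g_\C$, the space $C^\infty(M)$ is a $\fb$-module, and $H^\bullet(\fb,-)$ denotes Chevalley--Eilenberg cohomology.

\begin{theorem}\label{thm:elliptic}
Let $\fb\subseteq\g_\C$ be a complex subalgebra with $\fb+\bar\fb=\g_\C$, and let $F$ be a finite-dimensional $\fb$-module on which every element of $\fb$ acts nilpotently. Then the inclusion of the constant functions induces an isomorphism
\[
H^\bullet(\fb,F)\xrightarrow{\ \sim\ }H^\bullet\big(\fb,C^\infty(M)\otimes F\big).
\]
\end{theorem}

\begin{proof}
Replace $(\Lambda,\dbar_0)$ by the Chevalley--Eilenberg complex $(\Lambda^\bullet\fb^*\otimes F,\delta_0)$, with any Hermitian product for which different degrees are orthogonal. Give $M$ an invariant Riemannian metric of volume $1$. The target is the cohomology of $A=C^\infty(M)\otimes\Lambda$ with differential
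\[
\delta=\sum_a\varepsilon_aW_a+\delta_0,
\]
where $(W_a)$ is a basis of $\fb$ and the $\varepsilon_a$ are the multiplications by the dual basis. Thus $\delta$ and $\delta^*$ are sums of products of elementary operators, as in \eqref{eq:dbar} and \eqref{eq:dbarstar}. Beyond these formulas and $\delta^2=0$, Sections~\ref{sec:harmonic} and~\ref{sec:proof} use only the following three facts about the complex.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{It is elliptic.} Up to a constant, the symbol of $\delta$ at a real covector $\xi\ne0$ is multiplication by $\xi|_\fb$. This restriction is nonzero, since otherwise $\xi$ would vanish on $\fb+\bar\fb$. So the symbol sequence is exact.
\item \emph{Lemma~\ref{lemma:cartan} holds for $W\in\fb$.} The same computation gives $\delta c_W+c_W\delta=W+N$ with $N=\delta_0c_W+c_W\delta_0$. By Cartan's formula, $N$ is the natural action of $W$ on $\Lambda^\bullet\fb^*\otimes F$, which is nilpotent because $W$ acts nilpotently on both factors.
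\item \emph{For each $X\in\g$ there is $Y\in\g$ with $Y-iX\in\fb$.} Write $X=V_1+\bar V_2$ with $V_1,V_2\in\fb$. Then $X$ is the real part of $V_1+V_2$, so $-i(V_1+V_2)$ has the required form.
\end{enumerate}
The proofs therefore apply unchanged, with the vector $Y$ of (c) in place of $JX$.
\end{proof}

For $\fb=\g_\C$ and $F=\C$, this is Nomizu's theorem. For $\fb=\g^{0,1}$ and $F=\g_\C/\g^{0,1}$, it says that invariant forms compute $H^\bullet(M,T^{1,0}M)$. The latter is the statement needed in deformation theory, and it is deduced from Theorem~\ref{thm:main} in \cite[Lemma~7.1]{HST26}.

\end{document}
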